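\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

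\begin{document}

\title{\bf Levinson's theorem in all degrees\\ and bound states in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the higher degree Levinson's theorem for families of scattering systems with $m$ open channels. For $k<m$, and in the absence of embedded eigenvalues, the $k$-th Chern character of the bound states is a higher winding number of the scattering matrix. For $k\ge m$ this winding number vanishes identically. We prove that the Chern character is then a signed count of embedded eigenvalues, with weight $1/k!$. The topology of the discrete spectrum thus forces bound states in the continuum. For the Friedrichs model and for finite samples coupled to leads we obtain a necessary and sufficient condition for their removal. We also identify the physical content of the theorem in degree two: it computes Kubo's Hall conductance for a gapless Fermi sea. With one open channel this conductance is an integer, which changes only at embedded eigenvalues.
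\end{abstract}

\section{Introduction}

Levinson's theorem expresses the number of bound states of a Hamiltonian through the variation of its scattering phase. Following Kellendonk and Richard \cite{KR} it is now understood as an index theorem; see the survey \cite{Ri}, and \cite{BSB,AR,APRR,ACLR} for further developments. In \cite{KPR}, Kellendonk, Pankrashkin and Richard found that this relation is the lowest member of a hierarchy. For a family of Aharonov-Bohm operators, the Chern character of the bundle of bound states is a higher winding number built from scattering theory. Their theorem assumes that the wave operators depend norm continuously on the parameters. They left its physical meaning open, and suggested that it should be sought in topological transport.

Here we study this hierarchy for general systems with finitely many open channels, without the continuity assumption. There is a simple reason why the equality cannot survive unchanged. With $m$ channels the scattering matrix $S$ belongs to $U(m)$, and the winding form $\omega_k(S)$, of degree $2k+1$, vanishes on this group as soon as $k\ge m$. The bound states obey no such restriction. Our main result identifies the missing term. Let the parameter space $X$ have dimension $2k$, let $P$ be the projection on the discrete spectrum, and let $[a,b]$ be the essential spectrum, with regular thresholds. Then
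\begin{equation}\label{main}
-\int_X\ch_k(P)=
\begin{cases}
\displaystyle\int_{(a,b)\times X}\omega_k(S)&\text{if }k<m,\\[3mm]
\displaystyle\frac{(-1)^m}{k!}\int_\Sigma c_1(L)^{k-m}&\text{if }k\ge m.
\end{cases}
\end{equation}
Here $\Sigma\subset(a,b)\times X$ is the set of embedded eigenvalues and $L$ is the bundle of their eigenfunctions. The set $\Sigma$ has expected dimension $2(k-m)$. It is assumed empty in the first line and non-degenerate in the second. Without any such assumption, a non-zero $\ch_k(P)$ with $k\ge m$ implies the existence of an embedded eigenvalue. Neither symmetry nor weak coupling is required.

Two further theorems complete the picture. First, \eqref{main} has a version at finite energy, and for $k=1$ the quantity it computes is the adiabatic curvature of the whole Fermi sea. This answers the question of \cite{KPR}: the $3$-form of $S$ measures the Hall conductance carried by the scattering states. It also shows that with a single open channel the flux averaged Hall conductance is an integer, although there is no spectral gap. Second, there is a converse. In the Friedrichs model, the embedded eigenvalues of a family can be removed by a deformation if and only if the class $[P]\in K^0(X)$ comes, through Bott periodicity, from loops in $U(m)$.

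Let us indicate the closest earlier work. The local theory of an embedded eigenvalue is known. It persists on a manifold whose codimension is determined by $m$ \cite{AHM}, and in optics it is assigned a charge, which is a mapping degree \cite{Zh,LZ,PT}. For one line bundle, counting zeros of eigenfunctions is Kohmoto's description of the Chern number \cite{Ko}. On the topological side, Nicolaescu \cite{Ni} and Cibotaru \cite{Ci} localised the odd Chern character of self-adjoint families on Schubert cycles. The factor $1/m!$ appears there, and our Lemma \ref{local} is the counterpart of their result for scattering matrices. Scattering theory has been related to Chern numbers for pumps \cite{AEGS,BGO}, and the contribution of the continuous spectrum to the Berry curvature of superconducting junctions is studied in \cite{RCN}. To our knowledge the second line of \eqref{main}, the quantisation without a gap and the converse are new.

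The paper is organised as follows. Section \ref{secsys} presents the systems, namely smooth perturbations and magnetic waveguides. In Section \ref{secshift} we construct a spectral shift of degree $2k$ by opening fictitious channels. Formula \eqref{main} and its finite energy version are proved in Section \ref{secLev}. Section \ref{secHall} is devoted to the Hall conductance, for which we consider perturbations of finite rank, and Section \ref{secconv} to the converse. Two auxiliary proofs are given in the appendices.

\section{The scattering systems}\label{secsys}

Throughout, $m\ge1$ and $X$ is a compact smooth manifold without boundary. Whenever we integrate over $X$, it is oriented and of dimension $2k$. We first describe the structure shared by our two classes of systems.

\subsection{Weyl pairs}

Let $\K$ be a Hilbert space and $\F$ a convex set of bounded self-adjoint Fredholm operators in $\K$. We assume that $\F$ is open in a closed affine subspace of $\B(\K)$ and stable under self-adjoint perturbations of finite rank, and we fix an invertible $F_*\in\F$.

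A \emph{Weyl pair with $m$ channels} is an element $D=(F,Z)$ of $\F\times\B(\K,\C^m)$. We set $M=F+iZ^*Z$. Taking the imaginary part of $\langle u,Mu\rangle$ gives
\[
\ker M=\ker M^*=\ker F\cap\ker Z .
\]
The pair is \emph{regular} if this space is trivial, and \emph{singular} otherwise. For a regular pair $M$ is invertible, and the matrix
\[
S(D)=1-2iZM^{-1}Z^*
\]
is unitary because $M^{*-1}-M^{-1}=2iM^{*-1}Z^*ZM^{-1}$. Appending zero rows to $Z$ replaces $S$ by $S\oplus1$. We do so freely.

To a family $\{H_x\}_{x\in X}$ and an energy window $[a,b]$ with $m$ open channels we shall attach pairs $D(\lambda,x)$ with the following properties.
\begin{enumerate}
\item[(W1)] $D$ is smooth on $(a,b)\times X$, and continuous on $[a,b]\times X$ together with its derivatives in $x$.
\item[(W2)] For $\lambda\in(a,b)$, $\ker M(\lambda,x)$ is canonically isomorphic to $\ker(H_x-\lambda)$.
\item[(W3)] Wherever $D$ is regular, $S(\lambda,x):=S(D(\lambda,x))$ is the scattering matrix.
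\end{enumerate}
An energy $\lambda\in[a,b]$ is called \emph{regular} if $D(\lambda,x)$ is regular for every $x$. Inside the window this means that $\lambda$ is not an eigenvalue of any $H_x$. At a threshold it is the usual absence of eigenvalues and resonances.

\subsection{Smooth perturbations}\label{sssmooth}

Let $H_0$ be self-adjoint in $\HH$, let $G\in\B(\HH,\G)$, and let $x\mapsto J_x$ be a smooth family of bounded self-adjoint operators in the Hilbert space $\G$. We set
\[
H_x=H_0+G^*J_xG,\qquad T(z)=G(H_0-z)^{-1}G^*,
\]
and assume that $T(z)$ is compact for $\Im z>0$. The interval $[a,b]$ is a window with $m$ channels if:
\begin{enumerate}
\item[i)] the spectrum of $H_0$ in $(a,b)$ is purely absolutely continuous of multiplicity $m$, and in a spectral representation $[G^*u](\lambda)=\pi^{-1/2}Z_0(\lambda)u$ with $Z_0(\lambda)\in\B(\G,\C^m)$;
\item[ii)] $T$ extends norm continuously to $[a,b]$ from the upper half-plane, and $Z_0$ and $T(\cdot+i0)$ are continuous on $[a,b]$ and smooth on $(a,b)$.
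\end{enumerate}
Then $T(\lambda+i0)=A(\lambda)+iZ_0(\lambda)^*Z_0(\lambda)$ with $A(\lambda)$ compact and self-adjoint. In $\K=\G\oplus\G$ we put
\begin{equation}\label{pair}
F=\begin{pmatrix}A(\lambda)&1\\1&-J_x\end{pmatrix},\qquad Z=\big(Z_0(\lambda),0\big),\qquad F_*=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The set $\F$ consists of the compact self-adjoint perturbations of the invertible operators $\left(\begin{smallmatrix}0&1\\1&-J\end{smallmatrix}\right)$, with $J$ bounded and self-adjoint.

The operator $M$ is invertible exactly when $1+T(\lambda+i0)J_x$ is, and then
\[
S=1-2iZ_0J_x\big(1+T(\lambda+i0)J_x\big)^{-1}Z_0^* .
\]
This is the stationary formula for the scattering matrix \cite[Ch.~5]{Y}, whence (W3). For (W2), let $(u,v)\in\ker M$, that is, $u=J_xv$, $v=-Au$ and $Z_0(\lambda)u=0$. As $Z_0$ is smooth, $\psi=-(H_0-\lambda)^{-1}G^*u$ belongs to $\HH$. It satisfies $G\psi=v$, and hence $H_x\psi=\lambda\psi$. The inverse map is $\psi\mapsto(J_xG\psi,G\psi)$.

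We call the window \emph{full} if $\sigma(H_0)=[a,b]$ and $T$ extends continuously to the closed upper half-plane. Here we allow $b=+\infty$ if $T(\lambda+i0)\to0$ as $\lambda\to\infty$, and then set $A(\infty)=0$ and $Z_0(\infty)=0$. For a full window $Z_0$ vanishes at $a$ and $b$.

\begin{example}\label{leads}
Let $(H_0f)_n=f_{n+1}+f_{n-1}$ in $\ell^2(\N;\C^m)$, with a Dirichlet condition at the origin, and let $G$ be the restriction to finitely many sites. Then $[-2,2]$ is a full window. Every finite tight-binding sample attached to $m$ such leads is of this form. Other full windows are provided by the Friedrichs model of Section \ref{secconv}, and by compactly supported bounded matrix potentials on the half-line with a Dirichlet condition.
\end{example}

\subsection{Waveguides}

Let $\Lambda$ be the union of a compact Riemannian manifold $\Lambda_0$ with Lipschitz boundary and of a cylinder $[0,\infty)\times\Theta$, a collar of which extends into $\Lambda_0$. The compact cross-section $\Theta$ need not be connected. We impose Dirichlet or Neumann conditions on $\partial\Lambda$ and define $H_x$ by the form
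\[
\int_\Lambda|(\nabla-i\mathsf A_x)u|^2+V_x|u|^2 .
\]
The magnetic and electric potentials are bounded, supported in $\Lambda_0$ and smooth in $x$. Let $\tau_1\le\tau_2\le\dots$ be the eigenvalues of the cross-section. A window with $m$ channels is an interval $[a,b]\subset[\tau_m,\tau_{m+1}]$.

Let $\K\subset H^1(\Lambda_0)$ consist of the restrictions of the form domain, and let $q_x$ be the above integral taken over $\Lambda_0$. Denoting by $u_j$ the Fourier coefficients of $u$ on $\{0\}\times\Theta$, we set
\begin{align*}
\langle u,Fu\rangle&=\lambda\|u\|^2_{L^2(\Lambda_0)}-q_x(u)-\sum_{j>m}(\tau_j-\lambda)^{1/2}|u_j|^2,\\
Zu&=\big((\lambda-\tau_j)^{1/4}u_j\big)_{j\le m}.
\end{align*}
Here $\F$ is the set of compact self-adjoint perturbations of negative invertible operators, and $F_*=-1$. By Green's formula, a solution with flux normalised incoming and outgoing amplitudes $\alpha,\alpha'\in\C^m$ corresponds to $Zu=\alpha+\alpha'$ and $Mu=2iZ^*\alpha$. Taking $\alpha=\alpha'=0$ gives (W2). For a regular pair one gets $\alpha'=-S\alpha$, which is (W3) with the Dirichlet half-cylinder as reference.

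\section{Fictitious channels and a higher spectral shift}\label{secshift}

\subsection{Winding forms}

For a smooth family $S$ of unitary matrices and a smooth family $Q$ of finite rank projections we set
\[
\omega_k(S)=\gamma_k\tr(S^{-1}\dd S)^{2k+1},\qquad \gamma_k=\frac{k!}{(2k+1)!\,(2\pi i)^{k+1}},
\]
and $\ch_k(Q)=\frac1{k!}\Tr\big(\frac{i}{2\pi}Q\,\dd Q\wedge\dd Q\big)^k$. These forms are closed, and $\gamma_1=-1/24\pi^2$. Our first Chern class has the opposite sign to that of \cite{KPR}. The standard identity of degree $2m$ holds in $M_m(\C)$ by the Amitsur-Levitzki theorem, so $(S^{-1}\dd S)^{2m}=0$ on $U(m)$. Hence
\begin{equation}\label{vanish}
\omega_k=0\quad\text{on }U(m)\quad\text{for }k\ge m .
\end{equation}

Let $U=\bigcup_NU(N)$ and let $\Omega$ denote loops based at $1$. Bott periodicity \cite{At} is the isomorphism $\beta:[X,\Omega U]\to K^0(X)$ which sends the loop $\theta\mapsto1-Q+e^{i\theta}Q$ to $[Q]$. The integral of $\omega_k(S)$ along the loop represents $\ch_k(\beta(S))$. For the loop just mentioned this follows by direct computation from $\int_0^{2\pi}(2\sin\frac\theta2)^{2k}\dd\theta=2\pi\binom{2k}{k}$.

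\subsection{The construction}

The spectral shift function can be recovered by following the eigenvalues of $S$ along a deformation to the identity \cite{Pu}. For families, such a deformation may meet singular pairs. We avoid them by adding channels, in the manner of B\"uttiker's fictitious probes \cite{Bu}.

\begin{lemma}\label{open}
Let $(F,Z)$ be a continuous family of Weyl pairs on a compact manifold $Y$, possibly with corners, which is regular on a closed set $Y_0$. There exist $Z'\in\B(\K,\C^{m'})$ and a smooth function $\chi$ vanishing near $Y_0$ such that $(F,Z\oplus\chi Z')$ is regular on $Y$.
\end{lemma}

\begin{proof}
The singular set is compact and disjoint from $Y_0$. Take $\chi=1$ on it. At a singular point $y$, choose $Z'_y$ of finite rank and injective on $\ker M(y)$. Then $(F,Z\oplus Z'_y)$ is regular near $y$. Let $Z'$ be the direct sum of finitely many $Z'_y$.
\end{proof}

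\begin{defin}
Let $D$ be a smooth family of regular pairs on $X$. Choose a smooth path $(D_s)_{s\in[0,1]}$ of such families from $(F_*,0)$ to $D$, with as many channels as necessary, and set
\[
\Xi_k(D)=\int_{[0,1]\times X}\omega_k\big(S(D_s)\big).
\]
If $Z=0$ on $X$, then $s\mapsto S(D_s)$ is a family of loops, and we denote its image under $\beta$ by $\Ind D\in K^0(X)$. In that case $\Xi_k(D)=\int_X\ch_k(\Ind D)$.
\end{defin}

\begin{lemma}\label{stokes}
Such paths exist, and $\Xi_k(D)$ and $\Ind D$ do not depend on their choice. If $D$ is smooth and regular on a compact oriented manifold $Y$ of dimension $2k+1$, then
\begin{equation}\label{eqstokes}
\Xi_k(D|_{\partial Y})=\int_Y\omega_k\big(S(D)\big).
\end{equation}
Moreover $\Xi_k$ is continuous in the $C^1$ topology, and is unchanged if $Z$ is multiplied on the left by a constant unitary matrix.
\end{lemma}

\begin{proof}
For existence, apply Lemma \ref{open} to the linear path. Given two paths, interpolate linearly between them and apply Lemma \ref{open} on $[0,1]^2\times X$, keeping the boundary fixed. The two paths of scattering matrices are thus homotopic in some $U(N)$, with fixed ends. This proves independence, by Stokes' theorem in the case of $\Xi_k$.

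For \eqref{eqstokes}, choose a path from $(F_*,0)$ to $D$ over all of $Y$ and apply Stokes' theorem on $[0,1]\times Y$. Continuity follows from \eqref{eqstokes} for the linear path between two close families. A constant unitary matrix can be applied to the whole path, and it only conjugates $S$.
\end{proof}

For a regular energy $\lambda$ we write $\Xi_k(\lambda)=\Xi_k(D(\lambda,\cdot))$. The next statement identifies this number at the edges of the essential spectrum. Its proof is of Birman-Schwinger type and is given in Appendix \ref{appa}. We denote by $P_-$ and $P_+$ the spectral projections of $H_x$ for $(-\infty,a)$ and $(b,\infty)$.

\begin{prop}\label{edge}
For a full window with $a$ and $b$ regular, $P_\pm$ are smooth families of finite rank projections, and
\[
\Ind D(a,\cdot)=[P_-],\qquad \Ind D(b,\cdot)=-[P_+].
\]
The assertions on $P_-$ also hold for a waveguide if $a=\tau_1$ is regular.
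\end{prop}

\section{Levinson's theorem in all degrees}\label{secLev}

\subsection{The charge of an embedded eigenvalue}

Let $\Sigma_j$ be the set of pairs with $m$ channels such that $\dim\ker M=j$. Fix $D^0=(F^0,Z^0)\in\Sigma_j$ with $j\ge1$, put $\LL=\ker M^0$, and write operators as blocks with respect to $\K=\LL\oplus\LL^\perp$. For $D$ near $D^0$ the block $M_{22}$ is invertible. We define
\[
\Phi=\begin{pmatrix}1\\-M_{22}^{-1}M_{21}\end{pmatrix}:\LL\to\K,\qquad t=\Phi^*F\Phi,\qquad w=Z\Phi .
\]
The Schur complement of $M_{22}$ is $\Phi^*M\Phi=t+iw^*w$. Therefore
\[
\ker M=\Phi\,(\ker t\cap\ker w),
\]
and near $D^0$ the set $\Sigma_j$ is the zero set of $\kappa=(t,w)$. For $j=1$, the number $t$ plays the role of the detuning of a Breit-Wigner resonance, and $w\in\C^m$ lists its decay amplitudes.

The map $\kappa$ is a submersion at $D^0$. Indeed, given $(\dot t,\dot w)$, consider the finite rank variation
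\[
\dot Z=(\dot w,0),\qquad \dot F_{11}=\dot t,\qquad \dot F_{21}=\dot F_{12}^*=-iZ^{0*}\dot w,\qquad\dot F_{22}=0 .
\]
Then $\dot M_{21}=0$, so $\dot\Phi=0$ and $\dot\kappa=(\dot t,\dot w)$. Thus $\Sigma_j$ is a submanifold of codimension $j^2+2mj$. In particular $\Sigma_1$ has codimension $2m+1$. It is co-oriented by $\dd\kappa$, where $\R\times\Hom(\LL,\C^m)$ has its natural orientation.

A family on a compact manifold which is regular on the boundary can be made transversal to all $\Sigma_j$ by a small perturbation in the interior. To see this, note that finitely many of the above variations make $\kappa$ a submersion near every singular point. Locally, all the $\Sigma_i$ are preimages under $\kappa$ of the corresponding sets of matrices $(t,w)$. Hence Sard's theorem applies.

\begin{lemma}\label{local}
Let $D$ be a smooth family of pairs with $m$ channels on a closed ball $B\subset\R^{2m+1}$. Assume that it is singular only at the centre, where it meets $\Sigma_1$ transversally with sign $\varepsilon$. Then
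\[
\Xi_m(D|_{\partial B})=\varepsilon\,\frac{(-1)^m}{m!}.
\]
\end{lemma}

\begin{proof}
By \eqref{vanish} and \eqref{eqstokes}, $\Xi_m$ is invariant under deformations through regular families with $m$ channels. The left-hand side therefore equals $\varepsilon\,e(D^0)$, where $e(D^0)$ is the value of $\Xi_m$ on a small positively oriented sphere linking $\Sigma_1$ at $D^0=D(0)$. The function $e$ is locally constant on $\Sigma_1$.

Write $D^0=\big(0\oplus F',(0,Z')\big)$. Without leaving $\Sigma_1$, we can make $F'$ invertible by a small finite rank perturbation, and then shrink $Z'$ to $0$. At the resulting point we use the family $\big(t\oplus F',(w,0)\big)$, with $(t,w)\in\R\times\C^m$. It satisfies $\kappa=(t,w)$, is singular only at the origin, and has the scattering matrix
\begin{equation}\label{BW}
S_{\rm BW}(t,w)=1-\frac{2i\,ww^*}{t+i|w|^2}.
\end{equation}
So $e$ is the value of $\Xi_m$ on the sphere $t^2+|w|^2=1$.

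Now open one more channel, replacing $w$ by $(w,s)\in\C^{m+1}$. The family is then regular on the hemisphere $t^2+|w|^2+s^2=1$, $s\ge0$, whose boundary is our sphere. There
\[
S=1-Q+e^{i\theta}Q,\qquad e^{i\theta}=\frac{t-i(1-t^2)}{t+i(1-t^2)},
\]
where $Q$ is the projection on the line through $(w,s)$. As $t$ increases from $-1$ to $1$, the angle $\theta$ increases from $0$ to $2\pi$. Hence $(t,w)\mapsto(\theta,[w:s])$ is an orientation preserving diffeomorphism from the open unit ball onto $(0,2\pi)\times(\C P^m\setminus\C P^{m-1})$. By \eqref{eqstokes},
\[
e=\int_{\C P^m}\ch_m(Q)=\frac{(-1)^m}{m!},
\]
since $\Ran Q$ is the tautological line bundle.
\end{proof}

\subsection{The main theorems}

Consider a family of either class of Section \ref{secsys}, and a window with $m$ channels whose ends are regular. The set
\[
\Sigma=\{(\lambda,x)\in(a,b)\times X\mid\lambda\text{ is an eigenvalue of }H_x\}
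\]
is compact. We say that it is \emph{non-degenerate} if all these eigenvalues are simple and $D$ is transversal to $\Sigma_1$. Then $\Sigma$ is a closed manifold of dimension $2(k-m)$. It is oriented by the co-orientation of $\Sigma_1$ and the product orientation of $(a,b)\times X$, and it carries the line bundle $L=\ker(H_x-\lambda)$. For $k=m$ it is a finite set of points with signs, which we call their \emph{charges}.

\begin{theorem}\label{window}
Let $[a,b]$ be a window with $m$ channels and regular ends.
\begin{enumerate}
\item[i)] If $\Sigma$ is empty, then
\[
\Xi_k(b)-\Xi_k(a)=\int_{(a,b)\times X}\omega_k(S),
\]
where the integral in $\lambda$ may be improper. For $k\ge m$ both sides vanish.
\item[ii)] If $k\ge m$, then $k!\,\Xi_k(\lambda)\in\Z$ for every regular $\lambda\in[a,b]$.
\item[iii)] If $k\ge m$ and $\Sigma$ is non-degenerate, then
\[
\Xi_k(b)-\Xi_k(a)=\frac{(-1)^m}{k!}\int_\Sigma c_1(L)^{k-m}.
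\]
\end{enumerate}
\end{theorem}

\begin{proof}
i) Apply \eqref{eqstokes} on $[a',b']\times X$ and let $a'\to a$, $b'\to b$, using (W1) and the continuity of $\Xi_k$. The last assertion is \eqref{vanish}.

We next make an observation about pairs with exactly $k$ channels. Let a path of such families on $X$ have regular ends and be transversal to all $\Sigma_j$. For $j\ge2$ the codimension of $\Sigma_j$ exceeds $2k+1$, so the path meets only $\Sigma_1$, and in finitely many points. Remove small balls around them. By \eqref{vanish}, \eqref{eqstokes} and Lemma \ref{local},
\begin{equation}\label{count}
\text{variation of }\Xi_k\text{ along the path}=\frac{(-1)^k}{k!}\sum\text{signs}.
\end{equation}

ii) Append $k-m$ zero rows to $Z$. Join $(F_*,0)$ to $D(\lambda,\cdot)$ by a transversal path with $k$ channels and use \eqref{count}.

iii) By i) we may move $a$ and $b$ slightly inwards, so that $D$ is smooth. For $k=m$ the assertion is \eqref{count}. For $k>m$ we open $k-m$ fictitious channels. We identify $L$ with $\ker M$ and choose a section $f$ of $\Hom(L,\C^{k-m})$ over $\Sigma$ which is transversal to the zero section. Its zeros, counted with signs, number
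\[
\int_\Sigma c_1(L^*)^{k-m}=(-1)^{k-m}\int_\Sigma c_1(L)^{k-m}.
\]
Extend $f$ to a smooth map $Z':[a,b]\times X\to\B(\K,\C^{k-m})$, supported near $\Sigma$, with $Z'|_L=f$. For $\delta>0$ the pairs $(F,Z\oplus\delta Z')$ have $k$ channels and agree with $D$ at $a$ and $b$. They are singular exactly at the zeros of $f$, with one-dimensional kernel.

Let $(t_\delta,w_\delta,w'_\delta)$ be their coordinates $\kappa$ near such a zero. As $\delta\to0$, the map $(t_\delta,w_\delta,w'_\delta/\delta)$ converges in $C^1$ to $(t,w,Z'\Phi)$. Now $(t,w)$ are oriented normal coordinates of $\Sigma$, and on $\Sigma$ the map $Z'\Phi$ is $f$ expressed in the local frame $\Phi$ of $L$. Hence for small $\delta$ the intersection is transversal, with the sign of the zero of $f$. Formula \eqref{count} gives the result, because $(-1)^k(-1)^{k-m}=(-1)^m$.
\end{proof}

We can now state Levinson's theorem.

\begin{theorem}\label{Lev}
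Let $[a,b]$ be a full window with $m$ channels and regular ends, and let $P=P_-+P_+$.
\begin{enumerate}
\item[i)] If no $H_x$ has an embedded eigenvalue, then $S$ is a family of loops in $U(m)$ and
\[
\beta(S)=-[P]\quad\text{in }K^0(X).
\]
In particular the first line of \eqref{main} holds.
\item[ii)] If $k\ge m$ and $\Sigma$ is non-degenerate, then
\[
-\int_X\ch_k(P)=\frac{(-1)^m}{k!}\int_\Sigma c_1(L)^{k-m}.
\]
\item[iii)] Let $X$ have any dimension. If the cohomology class of $\ch_k(P)$ is non-zero for some $k\ge m$, then some $H_x$ has an eigenvalue in $(a,b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case i), the concatenation of a path from $(F_*,0)$ to $D(a,\cdot)$ with $\lambda\mapsto D(\lambda,\cdot)$ is a path to $D(b,\cdot)$. So $\beta(S)=\Ind D(b,\cdot)-\Ind D(a,\cdot)$, and this equals $-[P]$ by Proposition \ref{edge}. The same proposition gives $\Xi_k(b)-\Xi_k(a)=-\int_X\ch_k(P)$ in all cases, and both lines of \eqref{main} follow from Theorem \ref{window}. Finally, iii) follows from i) and \eqref{vanish}.
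\end{proof}

\begin{rem}
For a waveguide, the pairs attached to two adjacent windows agree at their common threshold. Theorem \ref{window} can thus be summed over windows with regular ends, starting from $\Xi_k(\tau_1)=\int_X\ch_k(P_-)$. Windows with at most $k$ channels contribute only through their embedded eigenvalues.

One also obtains a criterion for trapped modes which does not require a small opening. Suppose that $F(a,x)$ and $F(b,x)$ are invertible for all $x$, and let $Q_a$ and $Q_b$ be their positive spectral projections. For $k\ge m$, shrinking $Z$ to $0$ does not change $\Xi_k(a)$ and $\Xi_k(b)$. By the first step of Appendix \ref{appa}, some $H_x$ has an eigenvalue in $(a,b)$ whenever $\int_X\ch_k(Q_a)\ne\int_X\ch_k(Q_b)$.
\end{rem}

\subsection{A torsion invariant and an example}

Although its winding form vanishes, the scattering matrix retains part of the charge. Let $k=m$ and let $y$ be an isolated point of $\Sigma$, of any multiplicity. On a small sphere $\partial B$ around $y$ we set
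\[
q(y)=(-1)^m\,m!\;\Xi_m(D|_{\partial B}).
\]
This is an integer by the proof of Theorem \ref{window} ii), and it is the charge of $y$ in the non-degenerate case. If $\Sigma$ is finite, then \eqref{eqstokes} gives $\Xi_m(b)-\Xi_m(a)=\frac{(-1)^m}{m!}\sum_yq(y)$. We recall from \cite{Bo} that $\pi_{2m}(U(m))\cong\Z/m!\,\Z$.

\begin{corol}
The matrix \eqref{BW} on the unit sphere generates $\pi_{2m}(U(m))$, and the class of $S|_{\partial B}$ is $q(y)$ times this generator.
\end{corol}

\begin{proof}
We use the device of \cite{EN}. Extend a map from the sphere into $U(m)$ to a map from the ball into some $U(N)$, and integrate $\omega_m$. The integral of $\omega_m$ over a $(2m+1)$-sphere is an integer. Together with \eqref{vanish}, this shows that we obtain a homomorphism $\pi_{2m}(U(m))\to\R/\Z$. On $S|_{\partial B}$ its value is $\Xi_m(D|_{\partial B})$ modulo $\Z$. On $S_{\rm BW}$ its value is $(-1)^m/m!$, which has order $m!$. The homomorphism is therefore injective, and both assertions follow.
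\end{proof}

\begin{example}
Let $X$ be the two-torus. Let $H^0_x$ describe a ring of sites, threaded by an Aharonov-Bohm flux $x_1$ and attached to one lead. We take the hopping amplitudes in the ring and in the junction so small that there is no discrete spectrum and $\pm2$ are regular. Add a well $-gQ_x$, where $Q_x$ has rank one and is carried once around the ring, from site to site, as $x_2$ runs through the circle. On the last bond it picks up the phase $e^{ix_1}$, so $Q$ has Chern number $\pm1$.

For $g>4$ the eigenvalue equation $g\Tr[Q_x(H_x^0-\lambda)^{-1}]=1$ has exactly one solution outside $[-2,2]$ and none at the edges, and $P\cong Q$. By Theorem \ref{Lev} there is a bound state in the continuum for some flux and some position of the well. It cannot be removed by any deformation of the family, however large, which keeps the thresholds regular.
\end{example}

\section{The Hall conductance of a gapless Fermi sea}\label{secHall}

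In this section $H_x$ is a smooth perturbation with $\dim\G<\infty$, as in Example \ref{leads}, and $\dim X=2$. Let $\mathsf E$ be the spectral measure of $H_x$. The adiabatic curvature at the Fermi energy $E$ is defined by Kubo's formula
\begin{equation}\label{kubo}
\mathsf K(E)=\frac{i}{2\pi}\iint_{\lambda<E<\mu}\frac{\nu(\dd\lambda,\dd\mu)}{(\lambda-\mu)^2},\qquad
\nu(\dd\lambda,\dd\mu)=\Tr\big[\mathsf E(\dd\lambda)\,\dd H\wedge\mathsf E(\dd\mu)\,\dd H\big].
\end{equation}
If $E$ lies in a gap, this two-form is $\ch_1$ of the Fermi projection. If $X$ is the torus of two magnetic fluxes, $\int_X\mathsf K(E)$ is the flux average of the antisymmetric part of the Kubo conductance, in units of $e^2/h$ \cite{AS,NTW}. We are interested in energies inside the continuous spectrum.

\begin{theorem}\label{Hall}
Let $E$ be a regular energy in the interior of a window. Then \eqref{kubo} converges absolutely and
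\[
\int_X\mathsf K(E)=\Xi_1(E).
\]
\end{theorem}

\begin{proof}
We shift the energy so that $E=0$. The measure $\nu$ is finite, because it equals $\tr[\rho(\dd\lambda)\,\dd J\wedge\rho(\dd\mu)\,\dd J]$ with $\rho=G\mathsf EG^*$. It is antisymmetric in $(\lambda,\mu)$. Since $G(H_x-z)^{-1}G^*=(1+T(z)J_x)^{-1}T(z)$ and $0$ is regular, $\rho$ has a smooth density near $0$. The density of $\nu$ is therefore $O(|\lambda-\mu|)$ near the origin. Consequently, uniformly in $x$,
\begin{equation}\label{abs}
\iint(|\lambda|+|\mu|)^{-2}\,|\nu|(\dd\lambda,\dd\mu)<\infty ,
\end{equation}
and the two axes are null sets for $\nu$.

We compute $\Xi_1$ along a path of Cayley transforms, as in \cite{Qu}. We may assume that $G^*$ is injective. For $\eta>0$ write $T(i\eta)=A_\eta+iZ_\eta^2$ with $A_\eta$ self-adjoint and $Z_\eta>0$. Insert $A_\eta$ and $Z_\eta$ in \eqref{pair}. This gives regular pairs $D_\eta$ with $\dim\G$ channels, whose scattering matrix we denote by $S_\eta$. As $\eta\to0$ they tend to $D(0,\cdot)$, up to zero rows and a constant unitary matrix. As $\eta\to\infty$ they tend to $\big(\left(\begin{smallmatrix}0&1\\1&-J\end{smallmatrix}\right),0\big)$. For this family $\Xi_1=0$, as one sees by shrinking $J$. By Lemma \ref{stokes},
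\begin{equation}\label{eta}
\Xi_1(0)=\frac1{8\pi^2}\int_0^\infty\dd\eta\int_X\tr\big[S_\eta^{-1}\partial_\eta S_\eta\,(S_\eta^{-1}\dd S_\eta)^2\big],
\end{equation}
where $\dd$ now acts only on $x$.

The operator $u_\eta=\sqrt\eta\,(H_0+i\eta)^{-1}G^*Z_\eta^{-1}$ is an isometry from $\G$ to $\HH$ which does not depend on $x$. The resolvent equation gives
\[
1+u_\eta(S_\eta-1)u_\eta^*=C_0^{-1}C,\qquad C=\frac{H_x+i\eta}{H_x-i\eta},\qquad C_0=\frac{H_0+i\eta}{H_0-i\eta}.
\]
Let us replace $S_\eta$ by $C$ in the integrand of \eqref{eta}. The derivatives of $u_\eta$ and $C_0$ produce additional terms of the form $\Tr(B\vartheta^2)$. In these terms $B$ is independent of $x$, and $\vartheta$ is one of $S_\eta^{-1}\dd S_\eta$, $\dd S_\eta\,S_\eta^{-1}$, $\dd C\,C^{-1}$. Since $\vartheta^2=\pm\dd\vartheta$, they are exact and do not contribute.

With $r=(H_x^2+\eta^2)^{-1}$ one has
\[
C^{-1}\partial_\eta C=2iH_xr,\qquad C^{-1}\dd C=-2i\eta\,(H_x+i\eta)^{-1}\,\dd H\,(H_x-i\eta)^{-1}.
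\]
Therefore
\[
\Xi_1(0)=-\frac{i}{\pi^2}\int_0^\infty\eta^2\,\dd\eta\int_X\Tr\big[H_xr^2\,\dd H\wedge r\,\dd H\big].
\]
For $\lambda\neq0$ we have the elementary identity
\[
\int_0^\infty\frac{\lambda\,\eta^2\,\dd\eta}{(\lambda^2+\eta^2)^2(\mu^2+\eta^2)}=\frac{\pi\operatorname{sign}\lambda}{4(|\lambda|+|\mu|)^2}.
\]
Its integrand has constant sign, so \eqref{abs} allows us to exchange the integrals. By the antisymmetry of $\nu$, the two quadrants with $\lambda\mu>0$ contribute nothing. The other two contribute equally, and their sum is $\int_X\mathsf K(0)$.
\end{proof}

Combining this with Theorem \ref{window} we obtain:

\begin{corol}\label{plateau}
Let $E$ be a regular energy in the interior of a window with $m$ channels.
\begin{enumerate}
\item[i)] One has
\[
\frac{\dd}{\dd E}\int_X\mathsf K(E)=-\frac1{8\pi^2}\int_X\tr\big[S^{-1}\partial_ES\;S^{-1}\dd S\wedge S^{-1}\dd S\big].
\]
\item[ii)] If $m=1$, then $\int_X\mathsf K(E)$ is an integer. It is locally constant on the set of regular energies. When $E$ increases through an energy with finitely many embedded eigenvalues, it jumps by minus the sum of their charges.
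\end{enumerate}
\end{corol}

Statement i) is a Friedel sum rule for the Hall conductance, and it gives its meaning to the $3$-form of \cite{KPR}. Statement ii) holds at every strength of the coupling to the lead. It holds even if the bands of the isolated sample overlap at $E$, in which case the conductance of the isolated sample is in general not an integer. Each transition between two plateaux takes place at a bound state in the continuum.

\section{The converse}\label{secconv}

We finally show that Theorem \ref{Lev} i) is the only obstruction to the removal of embedded eigenvalues. Let $a<b$ be finite and let $H_0$ be the multiplication by $\lambda$ in $L^2((a,b);\C^m)$. A \emph{Friedrichs family} is given by $H_x=H_0+V_x$, where $V_x$ is a self-adjoint integral operator whose kernel is smooth and compactly supported in $X\times(a,b)^2$. It is \emph{admissible} if $a$ and $b$ are not eigenvalues of any $H_x$.

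These families belong to Section \ref{sssmooth}, with a full window. To see this, take $\G=L^2(\R;\C^m)$, $G=p(-i\partial_\lambda)^{-1}\chi$ and $J_x=p(-i\partial_\lambda)V_x\,p(-i\partial_\lambda)$. Here $\chi\in C_c^\infty(a,b)$ satisfies $\chi V_x=V_x$. The weight $p\ge1$ grows faster than any power, but so slowly that $J_x$ is bounded and smooth in $x$. It exists because the Fourier transforms of the kernel and of its derivatives in $x$ decrease rapidly. Then $Z_0$ is smooth with compact support in $(a,b)$, and admissibility is the regularity of $a$ and $b$.

\begin{theorem}\label{converse}
\begin{enumerate}
\item[i)] Let $\E_\pm$ be vector bundles over $X$, and let $S:[a,b]\times X\to U(m)$ be smooth and equal to $1$ for $\lambda$ near $a$ and $b$. There is an admissible family without embedded eigenvalues, with scattering matrix $S$ and with $\Ran P_\pm\cong\E_\pm$, if and only if $\beta(S)=-[\E_-]-[\E_+]$.
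\item[ii)] An admissible family can be deformed, through admissible families, to a family without embedded eigenvalues if and only if $[P]$ belongs to the image of $\beta:[X,\Omega U(m)]\to K^0(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows in both cases from Theorem \ref{Lev} i), since $[P]$ is invariant under admissible deformations and the image of $\beta$ is a subgroup.

For sufficiency in i) we construct the wave operator first, following Friedrichs' method of similar operators \cite{Fr}. Its leading term is suggested by the formula of \cite{IR}. Choose a real $\chi\in C_c^\infty(a,b)$ equal to $1$ near the support of $S-1$, and a compact interval $I\subset(a,b)$ containing the support of $\chi$. Let $\V$ be the algebra of operators with smooth kernels on $\R^2$ supported in $I\times I$. All kernels below depend smoothly on $x$. Let $\Pi$ be the projection of $L^2(\R;\C^m)$ on the Hardy space of the lower half-plane, with kernel $(2\pi i)^{-1}(\lambda-\mu-i0)^{-1}$. We set
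\[
W^0=1+\chi\,\Pi\,(S-1).
\]
The commutator of $\Pi$ with a smooth function has a smooth kernel. As $S$ is unitary, it follows that
\begin{equation}\label{modV}
W^{0*}W^0-1,\quad W^0W^{0*}-1,\quad[W^0,H_0]\ \in\ \V .
\end{equation}
Moreover $W^0$ and $W^{0*}$ multiply $\V$ into itself, and they act as the identity outside $L^2(I)$.

Up to compact operators, $W^0$ is the direct sum of the identity and of the Toeplitz operator $\Pi S\Pi$. By the Toeplitz index theorem for families \cite{At}, its index in $K^0(X)$ is $\beta(S)$. The sign is fixed by the fact that a scalar symbol of winding number $1$ has index $+1$ on $\Ran\Pi$. So the index is $-[\E]$, with $\E=\E_-\oplus\E_+$.

Working in $L^2(I)$, choose a finite-dimensional subspace $N$ such that all $W^0_x$ are injective on $N^\perp$. The spaces $(W_x^0N^\perp)^\perp$ form a bundle $\mathcal C$ with $[N]-[\mathcal C]=-[\E]$. Enlarging $N$ adds the same trivial summand to $N$ and to $\mathcal C$, so we may assume that $\mathcal C\cong N\oplus\E$. Redefine $W^0$ on $N$ by the resulting embedding $N\to\mathcal C$, and approximate this finite rank correction by an element of $\V$. We obtain an injective family $W^1\in W^0+\V$ with cokernel $\E$.

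The operator $K=W^{1*}W^1-1$ belongs to $\V$. So does $(1+K)^{-1/2}-1$, since it has the form $-K/2+KBK$ with $B$ bounded and smooth in $x$. Hence $W=W^1(1+K)^{-1/2}$ is an isometry in $W^0+\V$, and it satisfies \eqref{modV}. The range of $1-WW^*\in\V$ is isomorphic to $\E$. We accordingly write $1-WW^*=P_-+P_+$ and define
\[
H=WH_0W^*+(a-1)P_-+(b+1)P_+ .
\]
Then
\[
H-H_0=[W,H_0]W^*-H_0(P_-+P_+)+(a-1)P_-+(b+1)P_+\in\V .
\]
By construction the only possible eigenvalues of $H$ are $a-1$ and $b+1$, with bundles $\E_-$ and $\E_+$.

It remains to compute the scattering matrix. In the strong sense, $\Pi e^{-itH_0}\to0$ as $t\to-\infty$, and $(1-\Pi)e^{-itH_0}\to0$ as $t\to+\infty$. Since $W-W^0$ is compact, $(W-1)e^{-itH_0}\to0$ as $t\to-\infty$ and $(W-S)e^{-itH_0}\to0$ as $t\to+\infty$. Together with $HW=WH_0$, this gives $W_-=W$ and $W_+S=W$ for the wave operators. This proves i).

For sufficiency in ii), choose a smooth $S$ as in i) with $\beta(S)=-[P]$. By i) there is an admissible family without embedded eigenvalues whose bundles $P'_\pm$ are isomorphic to $P_\pm$. We prove in Appendix \ref{appb} that any two admissible families with this property are homotopic.
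\end{proof}

\begin{rem}
For $m=1$ the image of $\beta$ consists of the classes of trivial bundles. The embedded eigenvalues can then be removed exactly when $P$ is stably trivial. Torsion classes, which \eqref{main} does not detect, thus also force bound states in the continuum. In the other direction, the inclusion $\Omega U(m)\to\Omega U$ is $(2m-1)$-connected, so they can always be removed when $\dim X<2m$.
\end{rem}

\begin{rem}
Theorem \ref{converse} ii) also holds for the finite samples of Example \ref{leads}, if the sample is allowed to be enlarged. Indeed, the sine transform identifies $H_0$ with the above operator on $(-2,2)$. Take for $G$ the multiplication by $n^{-s}$, with $1<s<3/2$. The kernel of $(H_0-z)^{-1}$ is bounded by $\min(n,n')$, so $T$ is continuous on the closed upper half-plane. Finite matrices and Friedrichs kernels both give dense sets of compact operators $J$. For the latter this holds because $C_c^\infty(0,\pi)$ is dense in $H^s(0,\pi)\cap H^1_0(0,\pi)$. The invertibility of $1+T(\lambda+i0)J$ on a compact set of energies is an open condition on $J$. One can therefore approximate a family of finite samples by a Friedrichs family, deform the latter, and approximate the whole deformation by finite samples.
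\end{rem}

\appendix

\section{Proof of Proposition \ref{edge}}\label{appa}

1) Let $Z=0$ and let $F$ be an invertible family whose positive spectral projection $Q$ has finite rank. We can deform $F$ linearly to $2Q-1$ through invertible operators. Embed $\Ran Q$ in a trivial bundle by an isometry $\iota$, and join $(-1,0)$ to $(2Q-1,0)$ by the regular path
\[
F_t=tQ-(1-Q),\qquad Z_t=\sqrt{1-t^2}\;\iota Q,\qquad t\in[-1,1].
\]
Its scattering matrix is $1+(e^{i\theta}-1)\iota Q\iota^*$, with $\theta$ as in the proof of Lemma \ref{local}. So $\Ind(F,0)=[Q]$ if $F_*=-1$. If $\K$ is finite-dimensional and $F_*$ has $n$ positive eigenvalues, it follows that $\Ind(F,0)=[Q]-n$.

2) In both classes, the formulas for $F$ extend continuously to $\lambda<a$, with $Z=0$ and with all channels closed. The kernel of $F$ is still isomorphic to $\ker(H_x-\lambda)$. Since $a$ is regular, $F$ is invertible on some $[\lambda,a]\times X$ with $\lambda<a$. Thus no $H_x$ has spectrum in $[\lambda,a)$. The family $P_-$ is therefore smooth and of finite rank, and it suffices to compute $\Ind D(\lambda,\cdot)$.

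For a waveguide, $-\langle u,Fu\rangle$ is the minimum of the form of $H_x-\lambda$ over all extensions of $u$ to the cylinder. Hence $\psi\mapsto Q(\psi|_{\Lambda_0})$ is injective on $\Ran P_-$. The minimising extensions show that the rank of $Q$ does not exceed that of $P_-$. So $Q\cong P_-$, and 1) applies.

3) For a smooth perturbation put $B=G(H_0-\lambda)^{-1/2}$, so that $A=A(\lambda)=BB^*$. In the sense of forms,
\[
H_x-\lambda=(H_0-\lambda)^{1/2}(1+B^*J_xB)(H_0-\lambda)^{1/2}.
\]
Thus $P_-$ is isomorphic to the negative spectral bundle of $1+B^*JB$. By the polar decomposition of $B$, it is also isomorphic to that of $1+A^{1/2}JA^{1/2}$. Neither this bundle nor $\Ind D$ changes if $A$ is replaced by a sufficiently close non-negative operator. We may therefore assume that $A$ is invertible on a finite-dimensional subspace $\G_1$ and vanishes on $\G_1^\perp$.

The invertibility of $F$ then depends only on the compression $J_1$ of $J$ to $\G_1$, and we can deform $J$ linearly to $J_1\oplus0$. Now $F$ coincides with $F_*$ on $\G_1^\perp\oplus\G_1^\perp$. On $\G_1\oplus\G_1$ it is congruent to $A\oplus(-A^{-1}-J_1)$, whose positive bundle is isomorphic to $\G_1\oplus\Ran P_-$. On the same space $F_*$ has $\dim\G_1$ positive eigenvalues. By 1), $\Ind D(a,\cdot)=[P_-]$.

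4) Replacing $F$ by $-F$ changes $S$ into $S^{-1}$, and hence reverses the sign of $\Ind$. Conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ maps $-F_*$ to $F_*$, and maps $-F(b,\cdot)$ to the operator attached to $(-H_0,-H_x)$ at the energy $-b$. For finite $b$, 3) therefore gives $\Ind D(b,\cdot)=-[P_+]$. For $b=\infty$ one has $P_+=0$ and $A(b)=0$, and shrinking $J$ shows that $\Ind D(b,\cdot)=0$. \qed

\section{Homotopy of admissible families}\label{appb}

Let $H$ and $H'$ be admissible Friedrichs families with $P_\pm\cong P'_\pm$. Choose a compact interval $I\subset(a,b)$ such that both perturbations belong to the algebra $\V$ of Section \ref{secconv}. Both families equal $H_0$ outside $L^2(I)$, so we work in $L^2(I)$. An eigenfunction for $\lambda\notin[a,b]$ satisfies $\psi=-(H_0-\lambda)^{-1}V\psi$. It therefore belongs to the space $\mathcal D$ of smooth functions on $\R$ supported in $I$.

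We thus have two isometric embeddings $j,j'$ of one bundle $\E_-\oplus\E_+$ into $\mathcal D$. Choose a third one, $j''$, with values in a finite-dimensional subspace of $\mathcal D$ and with $\|j^*j''\|<1$ and $\|j'^*j''\|<1$. This is possible because $X$ is compact and $\mathcal D$ has infinite dimension. The linear paths from $j$ to $j''$ and from $j''$ to $j'$ consist of injective maps. Their polar decompositions yield a path $j_s$ of isometric embeddings from $j$ to $j'$, which we reparametrise smoothly.

The operator
\[
K_s=\dot j_sj_s^*-j_s\dot j_s^*-j_sj_s^*\dot j_sj_s^*\in\V
\]
is skew-adjoint and satisfies $K_sj_s=\dot j_s$. The solution of $\dot U_s=K_sU_s$, $U_0=1$, is unitary, belongs to $1+\V$ and satisfies $U_1j=j'$. The families $U_sHU_s^*$ are admissible Friedrichs families. We may therefore assume that $P_\pm=P'_\pm$.

Then $(1-s)H+sH'$ commutes with $P_\pm$. Its spectrum lies below $a$ on $\Ran P_-$ and above $b$ on $\Ran P_+$. On the remaining part of $L^2(I)$, both $H$ and $H'$ have their spectrum in a compact subinterval of $(a,b)$, and so does their convex combination. The linear path is therefore admissible. \qed

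\end{document}
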